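# Bubbling AdS and Cubic String Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonora, Maccaferri, Scherer Santos and Tolla matched the Wigner distributions of Young diagram states of $\mathcal N=4$ SYM with the zero-slope profiles of solutions of vacuum string field theory. We establish an exact version of this correspondence in Witten's cubic theory, at finite $\alpha'$ and finite $B$-field. Every $N$-fermion Slater determinant of bounded energy defines a solution. Its tachyon field is given by an explicit, state-independent operator acting on the Wigner distribution, and it follows the 1/2-BPS time evolution. Entangled and mixed states are obtained by averaging over a spectator coordinate. The large $N$ limits of the profiles are exactly the LLM boundary functions with values in $[0,1]$. The Young diagram can be read from couplings to twisted closed strings. The construction extends to cubic superstring field theory.

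Keywords: 1/2-BPS states, String Field Theory, Noncommutative solitons, Coarse-graining

## 1 Introduction

The point of this paper is that the free fermions of the 1/2-BPS sector of AdS/CFT sit inside Witten's open string field theory [1] as an exact truncation.

The 1/2-BPS states of $U(N)$ SYM are the states of $N$ fermions in a harmonic potential [2]. At large $N$ their Wigner distributions become the boundary data of the supergravity solutions of Lin, Lunin and Maldacena (LLM) [3,4]. Bonora, Maccaferri, Scherer Santos and Tolla [5] noticed that, for Young diagram states, these distributions are also the $\alpha'\to0$ profiles of the projectors [6] of vacuum string field theory (VSFT). The projector equation plays the role of the Pauli principle.

Their result has several limitations. VSFT is a conjectural and singular form of the open string theory. The match holds only at zero slope, and only for static, circularly symmetric distributions. The superstring version and the role of gauge equivalence were left open.

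Much has since been learned about Witten's theory. Erler and Maccaferri [7] constructed solutions for general D-brane systems from boundary condition changing (bcc) operators, including coincident lumps built from excited bcc operators. The matrix structure of such solutions was studied in [8], magnetic backgrounds in [9], and the superstring extension in [10]. Earlier, Murakami [11] had found that the excited twist fields of the D$p$–D$(p-2)$ system have Laguerre form factors, which tend at zero slope to the noncommutative solitons of [12]. We use all of this. To our knowledge, none of these works gives solutions that carry the 1/2-BPS data.

The new ingredient is a dressing of the whole tower of twist fields by Wilson lines with a common light-cone momentum. It makes the tower orthonormal, turns its weights into the oscillator spectrum, and makes all momentum differences null. The last property allows the profile to be computed exactly for every state at once. In this way we remove the restrictions to VSFT, to zero slope and to circular symmetry.

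Sections 2 and 3 collect what we need about 1/2-BPS states and string field theory. Section 4 states and proves the correspondence. Section 5 treats the superstring, and Section 6 discusses what remains open.

## 2 Half-BPS states

Let $|n\rangle$ be the oscillator levels, $\hat n=a_0^\dagger a_0$, and $\hat y^1+i\hat y^2=\sqrt{2\hbar}\,a_0$. A Young diagram is equivalent to a set $\mathcal F$ of $N$ occupied levels, and its dimension is
$$\Delta=\sum_{f\in\mathcal F}f-\tfrac12N(N-1).$$

Any state, pure or mixed, has a one-body density matrix $\Gamma$ with $0\le\Gamma\le1$ and ${\rm tr}\,\Gamma=N$. This matrix is a projector precisely for Slater determinants. We call a matrix *finite* if it has finitely many nonzero entries in the level basis. States of bounded energy have finite $\Gamma$.

The Wigner distribution of a matrix $\rho$ is $u_\rho/2\pi\hbar$, where
$$\tilde u_\rho(p)\equiv\int d^2y\,e^{-ip\cdot y}u_\rho(y)=2\pi\hbar\,{\rm tr}\big(\rho\,e^{-ip\cdot\hat y}\big).\tag{1}$$
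For $\rho_{\mathcal F}=\sum_{f\in\mathcal F}|f\rangle\langle f|$ this gives the profiles considered in [5],
$$u_{\rho_{\mathcal F}}=2\sum_{f\in\mathcal F}(-1)^fL_f(2y^2/\hbar)\,e^{-y^2/\hbar}.\tag{2}$$

An LLM solution is specified by a function $u$ on the plane with $\int u=2\pi\hbar N$. It is regular when $u$ is the characteristic function of a droplet. Intermediate values $0<u<1$ give singular solutions such as the superstar [3,4].

## 3 Cubic string field theory: a reminder

The action is $S=-{\rm Tr}(\frac12\Psi Q\Psi+\frac13\Psi^3)$. We work in the algebra of wedge states $\Omega^s=e^{-sK}$ with insertions, in the conventions of [7].

Put $G=1+K$. The tachyon vacuum of [13] and its homotopy field are
$$\Psi_{\rm tv}=G^{-1/2}\,cGBc\,G^{-1/2},\qquad A=B/G,\qquad Q_{\rm tv}A=1,\tag{3}$$
where $Q_{\rm tv}=Q+[\Psi_{\rm tv},\cdot\,]$. On a brane of tension $T$ and volume $V$ one has ${\rm Tr}\,\Psi_{\rm tv}^3=6TV$.

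### 3.1 Intertwining fields

Let $\sigma_n,\bar\sigma_n$ be bcc operators between the reference brane and a second brane. Suppose that they are matter primaries of weight zero with $\bar\sigma_m\sigma_n=\delta_{mn}$. Following [7], define
$$\Sigma_n=Q_{\rm tv}\big(G^{-1/2}B\sigma_nG^{-1/2}\big),\qquad \bar\Sigma_n=Q_{\rm tv}\big(G^{-1/2}B\bar\sigma_nG^{-1/2}\big).$$
These fields are $Q_{\rm tv}$-closed. From $Q_{\rm tv}A=1$ and $BA=0$ we get $B\Sigma_n=BG^{1/2}\sigma_nG^{-1/2}$. Hence
$$\bar\Sigma_m\Sigma_n=Q_{\rm tv}\big(G^{-1/2}B\bar\sigma_m\sigma_nG^{-1/2}\big)=\delta_{mn}.\tag{4}$$
We also need eq. (3.13) of [7]:
$$\Sigma_m\Psi_{\rm tv}\bar\Sigma_n=G^{-1/2}\,cG\,\sigma_m\frac BG\bar\sigma_n\,Gc\,G^{-1/2}.\tag{5}$$

The reversed product $\sigma\bar\sigma$ can spoil associativity. It is shown in [10] that, when the bcc operators have regular OPEs, no ambiguous collision occurs in the equation of motion for fields of the form (5).

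### 3.2 A tower of twist fields

The reference brane is a D5-brane along $x^0,\dots,x^3,y^1,y^2$, with a constant $B$-field in the $y$-plane. The second brane is a D3-brane at $y=0$. We use coordinates in which the open string metric [14] is the standard flat one, and write
$$\theta=2\pi\alpha'\cot\pi\epsilon,\qquad 0<\epsilon\le\tfrac12,\qquad \hbar\equiv\frac{2\alpha'}{\epsilon}.\tag{6}$$
Here $\theta$ is the noncommutativity parameter, and $\epsilon=\frac12$ corresponds to vanishing $B$-field.

For a string stretched between the two branes, the coordinate of the D5 endpoint is [11,14]
$$\frac{Y^1+iY^2}{\sqrt2}(z)=\sqrt{2\alpha'}\Big(\sum_{k\ge0}\frac{a_k\,z^{-k-\epsilon}}{\sqrt{k+\epsilon}}+\sum_{k\ge1}\frac{b_k^\dagger\,z^{k-\epsilon}}{\sqrt{k-\epsilon}}\Big),\qquad z>0,\tag{7}$$
with canonically normalized oscillators. The $a_0$ term is $\sqrt\hbar\,a_0z^{-\epsilon}$, and we identify $a_0$ with the oscillator of Section 2.

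Let $\tau_n$ create the state $(a_0^\dagger)^n/\sqrt{n!}$ on the twisted vacuum. Since $[L_k,a_0^\dagger]\propto b_k$ for $k\ge1$, it is primary. Its weight is $\epsilon(n+\frac{1-\epsilon}2)$, and it carries $n$ units of angular momentum in the $y$-plane.

Now write $-(dx^0)^2+(dx^1)^2=-2dx^+dx^-$, fix $\omega>0$, and define
$$\sigma_n=\tau_n\,e^{ik_n\cdot X},\qquad \bar\sigma_n=\bar\tau_n\,e^{-ik_n\cdot X},\qquad k_n\cdot X=-\omega\Big(n+\frac{1-\epsilon}2\Big)X^+-\frac{X^-}{\hbar\omega}.\tag{8}$$
Then $\alpha'k_n^2=-\epsilon(n+\frac{1-\epsilon}2)$, so $\sigma_n$ has weight zero. All differences $k_m-k_n$ are null.

**Lemma.** *With unit normalization of the $\tau_n$, one has $\bar\sigma_m(s)\sigma_n(0)=\delta_{mn}+O(s)$.*

*Proof.* Both operators have weight zero, so an operator of weight $w$ enters their OPE with the power $s^w$. The operators that occur live on the D3-brane and have the null momentum $k_n-k_m$. Their weights are therefore non-negative integers. The only one of weight zero is $e^{i(k_n-k_m)\cdot X}$. It has no angular momentum, so it occurs only for $m=n$, where it is the identity. ∎

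The opposite OPE contains D5 operators whose weights are $\alpha'p^2$ plus a non-negative integer, where $p$ is the momentum in the plane. It is regular too, so Section 3.1 applies.

We need one structure constant. It is due to Murakami [11], and we rederive it in our normalization. Put
$$h=\alpha'p^2,\qquad \lambda=\sum_{k\ge1}\frac{\epsilon^2}{k(k^2-\epsilon^2)}.\tag{9}$$
By (7), for $\xi<1$,
$$\langle p\!\cdot\!Y(1)\;p\!\cdot\!Y(\xi)\rangle=h\Big(\sum_{k\ge0}\frac{\xi^{k+\epsilon}}{k+\epsilon}+\sum_{k\ge1}\frac{\xi^{k-\epsilon}}{k-\epsilon}\Big).$$
Conformal normal ordering subtracts $-2h\ln(1-\xi)$, and the difference tends to $h(1/\epsilon+2\lambda)$ as $\xi\to1$. So $e^{-ip\cdot Y}(1)$ equals $e^{-h/2\epsilon-\lambda h}$ times the exponential normal ordered in the modes (7).

Only $a_0$ acts within the tower. The factor $e^{-h/2\epsilon}=e^{-\hbar p^2/4}$ converts its normal ordering into Weyl ordering. Thus
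$$\langle\bar\tau_n(\infty)\,e^{-ip\cdot Y}(1)\,\tau_m(0)\rangle=g_3\,e^{-\lambda h}\langle n|e^{-ip\cdot\hat y}|m\rangle,\tag{10}$$
where $g_3$ is the D3 disk partition function.

Let $g_5$ be the D5 partition function per unit area of the $y$-plane. These functions are proportional to the brane energies. The Born–Infeld energy per unit open string area is $T_5\sin\pi\epsilon$, and $T_3=4\pi^2\alpha'T_5$. Therefore
$$\frac{g_3}{g_5}=2\pi\hbar\,Z,\qquad Z=\frac{\pi\epsilon}{\sin\pi\epsilon}.\tag{11}$$

## 4 The correspondence

To a finite Hermitian matrix $\rho$ we associate the real string field
$$\Psi[\rho]=\Psi_{\rm tv}+\Phi[\rho],\qquad \Phi[\rho]=-\sum_{m,n}\rho_{mn}\,\Sigma_m\Psi_{\rm tv}\bar\Sigma_n.\tag{12}$$
Its space profile is the tachyon field $t$, that is, the coefficient of $c_1|0\rangle$ in position space.

**Theorem.** *The following hold for every $\alpha'>0$ and $0<\epsilon\le\frac12$.*

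1) *$\Psi[\rho]$ solves the equation of motion if and only if $\rho^2=\rho$.*

2) *The tachyon field is exactly*
$$t(x^+,y)=t_0\Big[1-Z\,\mathcal K(-\alpha'\nabla_y^2)\,u_{\rho(x^+)}(y)\Big],\qquad \rho(x^+)=e^{-i\omega x^+\hat n}\rho\,e^{i\omega x^+\hat n}.\tag{13}$$
*Here $t_0>0$ is the tachyon vacuum value and $\mathcal K(h)=e^{-\lambda h}\kappa(h)/t_0$. The function $\kappa$, given in (18), depends neither on $\rho$ nor on $\epsilon$, and $\mathcal K(0)=1$. The profile determines $\rho$. As $\alpha'\to0$ at fixed $\theta$, one has $\hbar\to\theta$ and $t=t_0(1-u_{\rho(x^+)})+O(\alpha')$.*

3) *Every 1/2-BPS state of bounded energy, pure or mixed, has a solution in an enlarged ansatz whose tachyon field, averaged over $x^2$, is (13) with $\rho$ replaced by $\Gamma$.*

4) *Let $N\to\infty$ with $2\pi\hbar N=\mathcal A$ fixed. For the rank $N$ solutions in 1), consider the normalized profiles $U=(t_0-t)/Zt_0$ at $x^+=0$. Their limits, in the sense of uniform convergence on bounded sets of momenta, are exactly the functions $u$ with $0\le u\le1$ and $\int u=\mathcal A$.*

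5) *A solution of rank $N$ has the action of $N$ D3-branes, and all solutions (12) of the same rank lie on one gauge orbit. Under gauge transformations that commute with rotations of the plane, the solutions $\Psi[\rho_{\mathcal F}]$ are pairwise inequivalent.*

The profiles (2) of [5] are the case of diagonal $\rho$ and $\alpha'\to0$. For general $\rho$, eq. (13) describes a pattern rotating rigidly in light-cone time, as an LLM droplet does in global time.

### 4.1 The Pauli principle

Define $E[\rho]=\sum\rho_{mn}\Sigma_m\Psi_{\rm tv}^2\bar\Sigma_n$. From $Q_{\rm tv}\Psi_{\rm tv}=\Psi_{\rm tv}^2$ and (4),
$$Q_{\rm tv}\Phi[\rho]=-E[\rho],\qquad \Phi[\rho]\,\Phi[\rho']=E[\rho\rho'].$$
Consequently
$$Q\Psi[\rho]+\Psi[\rho]^2=E[\rho^2-\rho],\tag{14}$$
and every projector gives a solution.

Cyclicity of the trace and (4) give
$${\rm Tr}\big(\Phi[\rho]E[\rho']\big)=-6T_3V_4\,{\rm tr}(\rho\rho'),$$
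where $V_4$ is the D3 volume. Pairing (14) with $\Phi[\rho^2-\rho]$ therefore yields a nonzero multiple of ${\rm tr}(\rho^2-\rho)^2$. This vanishes only for projectors, which proves 1).

The same formula evaluates the action off shell:
$$S[\Psi[\rho]]-S[\Psi_{\rm tv}]=-T_3V_4\,{\rm tr}\,(3\rho^2-2\rho^3).\tag{15}$$
The projector equation, which in VSFT follows from a postulated kinetic operator, is thus an exact truncation of Witten's equation. It is also the quadratic constraint familiar from the bosonization of free fermions [15].

### 4.2 The space profile

To extract the tachyon component of (5), we contract with $c\partial c\,V$, where
$$V=e^{-ip\cdot Y}e^{-i(k_m-k_n)\cdot X}.$$
Because $k_m-k_n$ is null, $V$ has weight $h=\alpha'p^2$ for all $m,n$.

Use the representations
$$G^{-1/2}=\int_0^\infty\frac{dw\,e^{-w}}{\sqrt{\pi w}}\,\Omega^w,\qquad G^{-1}=\int_0^\infty ds\,e^{-s}\Omega^s,\qquad G=(1-\partial_v)\Omega^v\big|_{v=0}.$$
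They reduce (5) to states
$$\Omega^{w_1}c\,\Omega^{v_1}\sigma_m\Omega^sB\,\bar\sigma_n\Omega^{v_2}c\,\Omega^{w_2}.$$
The contraction is a correlator on a cylinder of circumference $L=\ell_1+\ell_2+v_1+v_2+s$, where $\ell_i=w_i+\frac12$.

*Ghost factor.* Cut the cylinder along $B$. Up to a function of $L$, the correlator of $B$ with four $c$'s is the determinant of the functions $1$, $z$, $\cos\frac{2\pi z}L$, $\sin\frac{2\pi z}L$ at the four insertion points. This is the standard formula of [16]. We merge two points at the origin and put the others at $-\ell_1$ and $\ell_2$. With $\phi_i=\pi\ell_i/L$, the result is
$$\mathcal G=\frac{L^2}{2\pi^2}\Big[\sin^2\!\phi_1\,(\phi_2-\sin\phi_2\cos\phi_2)+\sin^2\!\phi_2\,(\phi_1-\sin\phi_1\cos\phi_1)\Big]>0.\tag{16}$$
The normalization is fixed at $L=\ell_1+\ell_2$ by $cBc=c$, since the $c_1|0\rangle$ coefficient of $\Omega^{w_1}c\,\Omega^{w_2}$ is $(L^2/2\pi)\sin^2\phi_1$.

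*Matter factor.* This is a three-point function of primaries of weights $(h,0,0)$. It equals the constant (10) times $R^h$, where
$$R=\frac2L\,\frac{\sin(\pi s/L)}{\sin\frac{\pi(\ell_1+v_1)}L\,\sin\frac{\pi(\ell_2+v_2)}L}=\frac2L\Big[\cot\frac{\pi(\ell_1+v_1)}L+\cot\frac{\pi(\ell_2+v_2)}L\Big].\tag{17}$$
The factor $(2/\pi)^h$ from the local coordinate of the test state is included.

All the dependence on the widths is now contained in
$$\kappa(h)=\frac1\pi\int_0^\infty\frac{dw_1\,dw_2\,ds}{\sqrt{w_1w_2}}\,e^{-w_1-w_2-s}\,\Big[(1-\partial_{v_1})(1-\partial_{v_2})\,\mathcal G\,R^h\Big]_{v_1=v_2=0}.\tag{18}$$
After dividing by the D5 two-point normalization $g_5$, the entry $\rho_{mn}$ contributes
$$-\frac{g_3}{g_5}\,\kappa(h)\,e^{-\lambda h}\,\rho_{mn}\,e^{-i\omega(m-n)x^+}\langle n|e^{-ip\cdot\hat y}|m\rangle$$
to the Fourier transform of $t$ in $y$. Summing over $m,n$ and using (1) and (11) gives (13).

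*Properties of $\kappa$.* We have $\ell_i\ge\frac12$ and $\cot\phi<1/\phi$ on $(0,\pi)$. The two forms of (17) then give
$$\frac{4\min(s,1)}{L^2}\le R<\frac8\pi.$$
The derivatives in (18) are taken at fixed $s$. Acting on $\mathcal G$ and $\ln R$, they produce terms bounded by a power of $L$, uniformly as $s\to0$. Hence (18) converges and is analytic for ${\rm Re}\,h>-1$, and
$$|\kappa(h)|\le C(1+h)^2(8/\pi)^h\qquad(h\ge0).\tag{19}$$

At $h=0$ the bcc operators drop out and (5) reduces to $\Psi_{\rm tv}$. So $\kappa(0)=t_0$. In $cGBc=c+Q(Bc)$, the exact term has no $c_1|0\rangle$ component. The first term contributes a positive integral of (16), so $t_0>0$.

*Consequences.* For finite $\rho$, the function $\tilde u_\rho$ is a polynomial times $e^{-h/2\epsilon}\le e^{-h}$. Since $8/\pi<e$, the Fourier integral defining (13) converges absolutely.

The analytic function $\mathcal K$ has only isolated zeros. Therefore $t$ determines $\tilde u_\rho$, and hence $\rho$.

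At fixed $\theta$ we have $\epsilon=O(\alpha')$, while $\hbar-\theta$, $Z-1$ and $\lambda$ are $O(\alpha'^2)$. Analyticity and (19) give $|\mathcal K(h)-1|\le C'h(1+h)^2(8/\pi)^h$. Integrating this bound against $|\tilde u_\rho|$ gives an error $O(\alpha')$, uniformly in $y$. This completes the proof of 2).

### 4.3 Entangled and mixed states

Enlarge the tower by an integer label $j$:
$$\sigma_{n,j}=\tau_n\exp\Big(ik_n\cdot X+\frac{ij}{\sqrt{\alpha'}}X^2-\frac{i\omega j^2}{\epsilon}X^+\Big).$$
The two new terms change the weight by $j^2$ and $-j^2$, so it remains zero. Operators in the OPE of $\bar\sigma_{m,j}$ with $\sigma_{n,j'}$ have integer weights of at least $(j-j')^2$. The Lemma therefore holds for the enlarged tower, and every finite projector on the enlarged space gives a solution.

Averaging $t$ over the period $2\pi\sqrt{\alpha'}$ of $x^2$ removes the terms with $j\neq j'$. The remaining terms have the same momentum differences as before. The average is thus (13), with $\rho$ replaced by its partial trace over $j$.

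Now diagonalize a finite $\Gamma$. Its eigenvalues lie in the polytope $\{0\le\nu_k\le1,\ \sum\nu_k=N\}$, whose vertices have entries $0$ and $1$. So $\Gamma=\sum_j\mu_j\rho_j$ is a convex combination of finitely many finite projectors of rank $N$, as in Coleman's theorem [17].

Let $e_{1,j},\dots,e_{N,j}$ be an orthonormal basis of the range of $\rho_j$. The $N$ vectors
$$\sum_j\sqrt{\mu_j}\;e_{i,j}\otimes|j\rangle,\qquad i=1,\dots,N,$$
are orthonormal, and the projector onto their span has partial trace $\Gamma$. This proves 3).

### 4.4 Coarse-graining

In the limit of 4) we have $\alpha'=\epsilon\hbar/2\le\mathcal A/8\pi N$. Also $|\tilde u_\rho|\le\mathcal A$, and $\lambda$ is bounded uniformly in $\epsilon$. For $\alpha'p^2\le1$, eq. (13) gives
$$|\tilde U(p)-\tilde u_\rho(p)|\le C\,\mathcal A^2p^2/N,\tag{20}$$
with $C$ independent of $\rho$ and $\epsilon$. So $U$ and $u_\rho$ have the same limits. The remaining steps use standard semiclassical tools, for which see [18].

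*Every limit satisfies $0\le u\le1$.* Let $|y\rangle$ be the coherent state centered at $y$. The Husimi function $\langle y|\rho|y\rangle$ takes values in $[0,1]$, has integral $\mathcal A$, and has Fourier transform $e^{-\hbar p^2/4}\tilde u_\rho$. By Lévy's continuity theorem these functions converge weakly to a measure of mass $\mathcal A$. This measure is dominated by Lebesgue measure, so it has a density $0\le u\le1$.

*Every such $u$ is a limit.* First let $u$ be the characteristic function of a set $\mathcal D$, and put
$$\Gamma=\int_{\mathcal D}\frac{d^2y}{2\pi\hbar}\,|y\rangle\langle y|.$$
Then $0\le\Gamma\le1$, ${\rm tr}\,\Gamma=N$ and $\tilde u_\Gamma=e^{-\hbar p^2/4}\tilde u$. By Plancherel's theorem, $2\pi\hbar\,{\rm tr}\,\Gamma^2\to\int u^2=\mathcal A$. Thus ${\rm tr}(\Gamma-\Gamma^2)=o(N)$.

Order the eigenvalues of $\Gamma$ as $\nu_1\ge\nu_2\ge\dots$, and let $\rho$ project onto the first $N$ eigenvectors. Put $\delta=\sum_{k>N}\nu_k=\sum_{k\le N}(1-\nu_k)$. Then
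$${\rm tr}(\Gamma-\Gamma^2)\ge\nu_N\delta+(1-\nu_{N+1})\delta\ge\delta=\tfrac12\|\Gamma-\rho\|_1.$$
It follows that $|\tilde u_\rho-\tilde u_\Gamma|\le2\pi\hbar\|\Gamma-\rho\|_1\to0$. Truncating and re-orthonormalizing the $N$ eigenvectors makes $\rho$ finite, with an arbitrarily small change in trace norm.

For general $u$, divide the plane into squares of side $d$. In each square choose a subset whose area is the integral of $u$ over that square. The characteristic function of the union has a Fourier transform within $\sqrt2\,\mathcal A\,d\,|p|$ of $\tilde u$. A diagonal sequence with $d\to0$ completes the proof of 4).

The equation of motion also measures what coarse-graining discards. It gives $\|u_\rho\|_2^2=2\pi\hbar\,{\rm tr}\rho^2=\mathcal A$, so $u_\rho\to u$ weakly in $L^2$ and
$$\lim\|u_\rho-u\|_2^2=\int u\,(1-u).$$
The limiting geometry is therefore a regular droplet exactly when the Wigner distributions lose no $L^2$ weight to short wavelengths. The mechanism is the one used by Cárdenas [18].

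Note that (20) does not require a large $B$-field. It holds even at $\epsilon=\frac12$.

### 4.5 Matching observables

By (15), a projector of rank $N$ has action $-NT_3V_4$ relative to the tachyon vacuum. The five-form flux is thus matched with the number of D3-branes.

Any two finite projectors of rank $N$ are joined by a smooth path of such projectors. Along it, $\dot\rho=\eta+\eta^\dagger$ with $\eta=(1-\rho)\dot\rho\rho$. Define
$$\Lambda=\sum_{m,n}\Sigma_m\big(-\eta_{mn}\,A\Psi_{\rm tv}+(\eta^\dagger)_{mn}\,\Psi_{\rm tv}A\big)\bar\Sigma_n.$$
The relation $Q_{\rm tv}A=1$ implies
$$Q(A\Psi_{\rm tv})+\Psi_{\rm tv}A\Psi_{\rm tv}=\Psi_{\rm tv},\qquad Q(\Psi_{\rm tv}A)-\Psi_{\rm tv}A\Psi_{\rm tv}=-\Psi_{\rm tv}.$$
Together with (4), $\rho\eta=0$ and $\eta\rho=\eta$, these give
$$Q\Lambda+[\Psi[\rho],\Lambda]=\Phi[\dot\rho].$$
So the path lies on a gauge orbit.

This gauge parameter contains no contact term $\sigma\bar\sigma$. Explicitly,
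$$\Sigma_mA\Psi_{\rm tv}\bar\Sigma_n=G^{-1/2}\sigma_m\frac BG\bar\sigma_nGc\,G^{-1/2},$$
and the other term is its conjugate. The bcc operators are separated by $1/G$, as in (5).

The Young diagram becomes gauge invariant once rotational symmetry is imposed. The field $\Psi[\rho_{\mathcal F}]$ is rotation invariant, so it is also a solution on the orbifold $\mathbb R^2/\mathbb Z_M$, for every $M$.

For $l=0,\dots,M-1$, let $\mathcal V_l$ be the closed string tachyon vertex operator in the $l$-th twisted sector. We put it on shell with momentum transverse to the D5-brane. The Ellwood invariant ${\rm Tr}_{\mathcal V_l}\Psi$ [19] is unchanged by $\mathbb Z_M$-invariant gauge transformations.

The insertion $\mathcal V_l$ creates a cut from the midpoint to the boundary, across which fields are rotated by $2\pi l/M$. Take $\tau_0$ to be invariant. Carrying $\bar\Sigma_f$ around the trace then gives the phase $e^{2\pi ilf/M}$, for a suitable orientation of the cut. Using (4),
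$${\rm Tr}_{\mathcal V_l}\Phi[\rho_{\mathcal F}]=-\Big(\sum_{f\in\mathcal F}e^{2\pi ilf/M}\Big)\,{\rm Tr}^{\rm D3}_{\mathcal V_l}\Psi_{\rm tv}.\tag{21}$$

The last factor is the disk amplitude of $\mathcal V_l$ on a single fractional D3-brane [13,19]. It is nonzero, because the Dirichlet boundary state in each twisted sector begins with the ground state of that sector.

For $M>\max\mathcal F$, a discrete Fourier transform of (21) returns $\mathcal F$. Distinct diagrams are therefore inequivalent under rotation-invariant gauge transformations, which completes the proof of 5).

In particular, $\Delta$ is determined by closed string couplings. The analogous relation between oscillator levels and fractional branes in noncommutative field theory is due to Martinec and Moore [20].

## 5 The superstring

Consider cubic NS string field theory at picture zero [21], with the same branes and $\epsilon<\frac12$. We show that every finite projector again gives a solution. We also show that statements 2)–4) hold for the coefficient of $c_1|0\rangle$, which is now an auxiliary field, with a different function $\kappa$.

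Multiply $\tau_n$ by the NS ground state spin field, of weight $\epsilon^2/2$, and orient the D3-brane so that this field is even. The commutator of a positive supercurrent mode $r$ with $a_0^\dagger$ is a fermion mode of index $r-\epsilon>0$. Hence $\tau_n$ is a superconformal primary, of weight $\epsilon(n+\frac12)$.

In (8) we replace $\frac{1-\epsilon}2$ by $\frac12$. The Lemma is unchanged, since only even operators, of integer weight, enter the OPE. The spin fields contribute only their two-point function to (10), and (11) is unchanged.

For a function $F(K)$ put $H=(1-F)/K$ and $D=\sqrt{F/H}$. The construction of [10] uses
$$\Psi_{\rm tv}=\sqrt F\Big(c\frac BHc+B\gamma^2\Big)\sqrt F,$$
$$\Sigma_n=\sqrt H\sigma_n\frac1{\sqrt H}+\sqrt H\,(Q\sigma_n)B\sqrt H+\sqrt H\,[DcD,\sigma_n]B\sqrt H,\tag{22}$$
with $\bar\Sigma_n$ the conjugate field. These fields are $Q_{\rm tv}$-closed, and (4) holds by the same argument, now with $A=BH$. It is shown in [10] that there are no OPE divergences, and no ambiguous collisions in the equation of motion, if $F\sim K^\nu$ at large $K$ with $\nu\le-2$.

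We choose
$$F=\frac1{(1+\frac49K)^2(1+\frac19K)},\qquad\text{for which}\qquad D=\frac1{1+\frac4{27}K},\qquad\frac1H=K+D^2.$$
Then (14) holds, so every finite projector gives a solution.

Terms containing $\gamma$ have positive $\beta\gamma$ ghost number and cannot contribute to the coefficient of $c_1|0\rangle$. We may therefore drop $B\gamma^2$ and set $Q\sigma=c\partial\sigma$. Every remaining term is an integral of ghost correlators times derivatives of the three-point function $R^h$, multiplied by the constant (10). This gives (13), with a new state-independent function $\kappa$.

To control $\kappa$, examine the factors in $\Sigma_m\Psi_{\rm tv}\bar\Sigma_n$ between $\sigma_m$ and the central $cB(K+D^2)c$. There are two cases:

- $\sigma_m$ is not differentiated, and the factor decays at least as $D\sim K^{-1}$.
- $\sigma_m$ is differentiated once, and the factor is $\sqrt{HF}\sim K^{-2}$.

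The same holds on the side of $\bar\sigma_n$, and the central $K$ supplies at most one more derivative. A term with $q\le3$ derivatives therefore has its bcc operators separated by factors decaying at least as $K^{-q-1}$.

The density for their separation $s$ is then $O(s^q)$, while the $q$ derivatives of $R^h$ are $O(s^{h-q})$. Large widths are exponentially suppressed. Hence $\kappa$ is analytic for ${\rm Re}\,h>-1$ and obeys (19) with $(1+h)^3$ in place of $(1+h)^2$. As before, $\kappa(0)=t_0$.

Finally, $cKBc+B\gamma^2=Q(Bc)$ does not contribute to $t_0$. The remaining term $\sqrt F\,cBD^2c\sqrt F$ is a superposition of wedge states with positive weights, so (16) gives $t_0>0$. These are the only properties of $\kappa$ used in Sections 4.2–4.4, and the claim follows.

## 6 Discussion

The dictionary obtained above is the following.

| 1/2-BPS sector | Cubic string field theory |
|---|---|
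| Slater determinant of bounded energy | Solution $\Psi[\rho]$ |
| Pauli principle | Equation of motion (14) |
| Planck constant | $2\alpha'/\epsilon$ |
| Wigner distribution | Tachyon field, through (13) |
| Time evolution | Translation in $x^+$ |
| Five-form flux | Number of D3-branes |
| Young diagram | Twisted closed string couplings (21) |
| Coarse-graining | Restriction to bounded momenta at large $N$ |

Statement 5) fixes the sense in which the correspondence is one-to-one. It relates Slater determinants to string fields. With all gauge transformations allowed, only $N$ is invariant, and the shape and rotation of the droplet belong to the chosen representative. With rotational symmetry imposed, the whole Young diagram is invariant. For entangled or mixed states, the averaged profile records only the one-body density matrix.

Some of the conjectures of [5] remain open. We have obtained the boundary data of the LLM geometries, but we have not shown that these geometries arise as the closed string backreaction of the solutions. We make no claim that the superstring solutions preserve supersymmetry, and we have not treated the Berkovits theory or the Ramond sector.
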